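\documentclass[journal]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bc}{{\bf c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\prox}{\operatorname{prox}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\begin{trivlist}\item{\bf Proof:\;}}{\hfill $\Box$\end{trivlist}}

\title{On the Convergence of Fienup Methods:\\ A Proof by Comparison with One Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fienup methods recover a signal from its Fourier magnitudes by alternating a projection with a proximal step. Pauwels, Beck, Eldar and Sabach showed that, for a convex semi-algebraic prior, the signal estimates have finite length and converge to a critical point. We give a short proof of their full theorem which uses no derivatives, no subgradients and no Kurdyka-\L ojasiewicz inequality. At each level of the objective we select the shortest step that the method could take. The selected steps trace a curve whose coordinates are piecewise monotone, and every actual step is bounded by a fixed multiple of the corresponding chord of this curve. The argument also bounds the length of the iterates independently of the initialization.
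\end{abstract}

\section{Introduction}

Phase retrieval asks for a signal given the modulus of its Fourier transform. The classical algorithms, due to Gerchberg and Saxton \cite{GS} and to Fienup \cite{Fienup}, enforce the measurements and the prior knowledge in turn. Pauwels, Beck, Eldar and Sabach \cite[Theorem IV.1]{PBES} proved that when the prior is convex and semi-algebraic, the whole sequence of estimates converges, from any starting point.

Their proof belongs to a line of work based on the Kurdyka-\L ojasiewicz (KL) inequality \cite{Kurdyka,BDLS}. It computes a subgradient of the objective along the iterates, invokes the nonsmooth KL inequality, and refers to the scheme of \cite{ABS,BST} for the remaining work. In that scheme the inequality is localized near the accumulation points and converted, through a concave desingularizing function, into a recursion on the step lengths. The related analyses that we know of also pass through an inequality of this type. These include results on alternating projections and Gerchberg-Saxton error reduction \cite{NR,ZL,Noll} and on difference-of-convex algorithms \cite{LHP}.

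A second line of work concerns the \emph{talweg}, a curve that crosses each level set of a function where the slope is smallest. Kurdyka \cite{Kurdyka} used such a curve to prove his inequality, and Bolte, Daniilidis, Ley and Mazet \cite{BDLM} showed that, under mild assumptions, the existence of a talweg of finite length characterizes the inequality. In continuous time, talwegs have been used to bound the length of gradient trajectories \cite{DK} and of sweeping processes \cite{DD}. We borrow from these works the idea of selecting one extremal point per level, and the observation that the selection has finite length.

Our contribution is to compare the \emph{discrete} iteration with such a curve directly. Suppose that a step of length $d$ takes the objective from one level to another, and let $\Delta$ be the distance between the points of the curve at these two levels. The decrease in the objective is at least $d^2/2$. The same decrease, evaluated on the curve, is at most $d\Delta+O(\Delta^2)$. Hence $d=O(\Delta)$, and the steps are summable because the chords are. We have not found this comparison in the literature. It removes the subdifferential calculus, the KL inequality, its localization and the recursion. What remains are two elementary inequalities and two textbook facts on semi-algebraic sets.

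Section \ref{sec:form} sets up the problem and states these two facts. Section \ref{sec:steps} proves the two inequalities and constructs the curve. The theorem is stated and discussed in Section \ref{sec:conv}, and the Appendix derives it from the three lemmas of Section \ref{sec:steps}.

\section{Problem Formulation and Background}
\label{sec:form}

\subsection{Notation}
We regard $\CC^n\supset\RR^n$ as a Euclidean space with inner product $\ip{\bz}{\bw}=\Re\sum_j\bz[j]\overline{\bw[j]}$ and norm $\|\cdot\|$. The discrete Fourier transform of $\bz$ is written $\hat\bz$. It satisfies Parseval's identity $\ip{\bz}{\bw}=\frac1n\ip{\hat\bz}{\hat\bw}$, and in particular $|\hat\bz[j]|\le\sqrt n\,\|\bz\|$.

\subsection{Phase Retrieval}
Fix measurements $\bc\in\RR^n_+$, possibly with zero entries, and let
\[
Z=\{\bz\in\CC^n:\ |\hat\bz[j]|=\bc[j]\text{ for all }j\}.
\]
This set is compact and semi-algebraic, and all its points have the same norm. We write $P_Z(\bx)$ for the set of points of $Z$ nearest to $\bx$. Throughout, the prior $g\colon\RR^n\to\RR\cup\{+\infty\}$ is proper, lower semicontinuous and convex. The problem considered in \cite{PBES} is
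\begin{equation}
\label{eq:K}
\min_{\bx\in\RR^n,\ \bz\in Z}\Big\{K(\bx,\bz)\equiv\tfrac12\|\bx-\bz\|^2+g(\bx)\Big\}.
\end{equation}
The function $K(\cdot,\bz)$ is $1$-strongly convex. It therefore has a unique minimizer $p(\bz)=\prox_g(\Re\bz)$, and its minimum value $H(\bz)=K(p(\bz),\bz)$ satisfies
\begin{equation}
\label{eq:growth}
K(\bx,\bz)\ge H(\bz)+\tfrac12\|\bx-p(\bz)\|^2,\qquad\bx\in\RR^n.
\end{equation}
Eliminating $\bx$ from (\ref{eq:K}) leaves
\begin{equation}
\label{eq:H}
\min_{\bz\in Z}H(\bz).
\end{equation}
In the real coordinates $(\bw_1,\bw_2)=(\Re\bz,\Im\bz)$, this is the second problem appearing in the theorem of \cite{PBES}.

\begin{definition}[Fr\'echet critical point]
\label{def:crit}
A point $a^*\in A$ with $f(a^*)$ finite is Fr\'echet critical for $\min_A f$ if
\[
\liminf_{a\to a^*,\ a\in A\setminus\{a^*\}}\ \frac{f(a)-f(a^*)}{\|a-a^*\|}\ge0 .
\]
\end{definition}

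\subsection{Tools from Semi-algebraic Geometry}
\label{sec:tools}
A set is semi-algebraic if it is a finite union of sets described by finitely many polynomial equations and inequalities. A function is semi-algebraic if its graph is. We use only the following two facts.
\begin{itemize}
\item {\bf Tarski-Seidenberg theorem} \cite[Section 2.2]{BCR}: a set defined from finitely many semi-algebraic sets by Boolean operations and quantifiers over real variables is semi-algebraic.
\item {\bf Monotonicity theorem} \cite[Chapter 3, (1.2)]{vdD}: if $T\subseteq\RR$ and $f\colon T\to\RR$ is semi-algebraic, then $T$ can be partitioned into finitely many points and intervals, on each of which $f$ is monotone (possibly constant).
\end{itemize}

\section{Fienup Steps and the Curve of Shortest Steps}
\label{sec:steps}

\subsection{Alternating Minimization Algorithm}
The method minimizes (\ref{eq:K}) over each variable in turn. Ties in the projection may be broken arbitrarily.

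\medskip
\noindent\fbox{\parbox{0.93\columnwidth}{{\bf Fienup method with prior $g$}\\
{\bf Initialization.} Any $\bx^0\in\RR^n$.\\
{\bf General Step.} For $k=0,1,2,\ldots$,
\begin{equation}
\label{eq:alg}
\bz^{k+1}\in P_Z(\bx^k),\qquad \bx^{k+1}=p(\bz^{k+1}).
\end{equation}}}
\medskip

\subsection{Partial Minimization in $\bz$}
The first lemma reflects the fact that $Z$ is a product of circles in the Fourier domain. The identity behind it is standard; see \cite{ZL} for a single sphere. Let $\kappa=\sqrt n/\min\{\bc[j]:\bc[j]>0\}$, with $\kappa=0$ if $\bc=0$.

\begin{lemma}
\label{lem:z}
If $\bx\in\RR^n$, $\bz\in P_Z(\bx)$ and $\bw\in Z$, then
\[
0\le\ip{\bx}{\bz-\bw}\le\tfrac{\kappa}{2}\|\bx\|\,\|\bz-\bw\|^2 .
\]
\end{lemma}
\begin{pf}
By Parseval's identity, $\hat\bz[j]$ is a point nearest to $\hat\bx[j]$ on the circle of radius $\bc[j]$ centered at $0$. Thus, when $\bc[j]>0$, we have $\hat\bx[j]=\lambda_j\hat\bz[j]$ with $\lambda_j=|\hat\bx[j]|/\bc[j]\in[0,\kappa\|\bx\|]$. When $\bc[j]=0$, we have $\hat\bz[j]=\hat\bw[j]=0$. Complex numbers $a,b$ of equal modulus satisfy $\Re\big(a\,\overline{(a-b)}\big)=\frac12|a-b|^2$, so
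\[
\ip{\bx}{\bz-\bw}=\frac1{2n}\sum_{j:\,\bc[j]>0}\lambda_j\,\big|\hat\bz[j]-\hat\bw[j]\big|^2 .
\]
Both bounds follow.
\end{pf}

\subsection{Partial Minimization in $\bx$}
The second lemma is a form of Moreau's classical estimates for the proximity operator \cite{Moreau}.

\begin{lemma}
\label{lem:x}
For all $\bz,\bw\in Z$,
\begin{equation}
\label{eq:x}
H(\bw)+\tfrac12\|p(\bz)-p(\bw)\|^2\le H(\bz)+\ip{p(\bz)}{\bz-\bw}.
\end{equation}
Moreover, $p$ and $H$ are continuous on $Z$.
\end{lemma}
\begin{pf}
Since $\|\bz\|=\|\bw\|$, the right-hand side of (\ref{eq:x}) equals $K(p(\bz),\bw)$, so (\ref{eq:x}) is an instance of (\ref{eq:growth}). Exchanging $\bz$ and $\bw$ and adding gives
\[
\|p(\bz)-p(\bw)\|^2\le\ip{p(\bz)-p(\bw)}{\bz-\bw}.
\]
Hence $p$ is $1$-Lipschitz, and therefore bounded, on $Z$. By (\ref{eq:x}), $H$ is then Lipschitz on $Z$ as well.
\end{pf}

\subsection{The Curve of Shortest Steps}
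Let $R=\max_{\bz\in Z}\|p(\bz)\|$ and
\[
S=\{(\bx,\bz)\in\RR^n\times Z:\ \|\bx\|\le R,\ \bz\in P_Z(\bx)\}.
\]
This set is compact. A pair $(\bx,\bz)\in S$ describes a possible step $\bx\to\bz\to p(\bz)$ of the method. We call $H(\bz)$ its \emph{level} and $\|p(\bz)-\bx\|$ its \emph{length}. Let $T\subset\RR$ be the set of all levels of pairs in $S$.

\begin{lemma}
\label{lem:curve}
Assume that $g$ is semi-algebraic. One can choose, for each $t\in T$, a pair $(\bu(t),\bw(t))\in S$ of minimal length among those of level $t$, in such a way that for some $L<\infty$,
\begin{equation}
\label{eq:L}
\sum_k\|\bw(t_{k+1})-\bw(t_k)\|\le L
\end{equation}
for every nonincreasing sequence $\{t_k\}$ in $T$.
\end{lemma}
\begin{pf}
By Lemma \ref{lem:x}, level and length are continuous on $S$. The shortest pairs of level $t$ therefore form a nonempty compact set. Let $(\bu(t),\bw(t))$ be its lexicographically smallest element, in real coordinates. The maps $p$ and $H$, the set $S$ and this choice are all defined from $g$ and $Z$ by inequalities and quantifiers. By the Tarski-Seidenberg theorem, $t\mapsto\bw(t)$ is semi-algebraic.

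Let $f$ be one of its $2n$ real coordinates. As $Z$ is bounded, $|f|\le M$ for some $M$. Partition $T$ into $N$ points and intervals on which $f$ is monotone. A nonincreasing sequence never returns to a piece that it has left. The terms $|f(t_{k+1})-f(t_k)|$ within a given piece telescope to at most $2M$, and there are fewer than $N$ other terms, each at most $2M$. The total is at most $4MN$. Summing over the coordinates gives (\ref{eq:L}).
\end{pf}

\section{Consequences and Extensions}
\label{sec:conv}

\subsection{Convergence Analysis}
The following statement is \cite[Theorem IV.1]{PBES}, supplemented with the estimates (\ref{eq:length}) and (\ref{eq:crit}).

\begin{theorem}
\label{th:main}
Let $g$ be proper, lower semicontinuous, convex and semi-algebraic, and let $\{\bx^k,\bz^k\}$ be any sequence satisfying (\ref{eq:alg}).
\begin{itemize}
\item[(i)] The series $\sum_{k\ge0}\|\bx^{k+1}-\bx^k\|$ is finite, and $\bx^k$ converges to some $\bx^*\in\RR^n$. In fact,
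\begin{equation}
\label{eq:length}
\sum_{k\ge1}\|\bx^{k+1}-\bx^k\|\le2R+\big(1+\sqrt{1+\kappa R}\,\big)L .
\end{equation}
\item[(ii)] If $\bz^*$ is an accumulation point of $\{\bz^k\}$, then $(\bx^*,\bz^*)$ is Fr\'echet critical for (\ref{eq:K}) and $\bz^*$ is Fr\'echet critical for (\ref{eq:H}). In fact, for all $\bx\in\RR^n$ and $\bz\in Z$,
\begin{align}
K(\bx,\bz)-K(\bx^*,\bz^*)&\ge H(\bz)-H(\bz^*)\nonumber\\
&\ge-\tfrac12\|\bz-\bz^*\|^2 .\label{eq:crit}
\end{align}
\end{itemize}
\end{theorem}

The proof is given in the Appendix. It never refers to the limiting value of the objective or to a neighborhood of the accumulation points, and it needs no separate case for sequences that become stationary.

The constants $R$, $\kappa$ and $L$ depend only on $g$ and $\bc$, so (\ref{eq:length}) is uniform over initializations and tie-breaking rules. For the gradient method, Josz \cite{Josz} obtained uniform length bounds by means of a uniform KL inequality. Here uniformity is automatic, because one curve serves all runs of the algorithm.

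\subsection{Definable and Analytic Priors}
It is remarked in \cite{PBES} that the theorem extends to priors definable in an o-minimal structure over the real field, and to analytic priors. The present proof covers these cases too. Semi-algebraicity enters only in Lemma \ref{lem:curve}, through the two facts of Section \ref{sec:tools}, and both hold in every such structure \cite{vdD}. If $g$ is convex and real analytic on $\RR^n$, set it to $+\infty$ outside the ball $\|\bx\|\le R$. This changes neither $p$ nor $H$ on $Z$, and the new prior is definable in the o-minimal structure of globally subanalytic sets \cite{DM}.

\section{Conclusion}
The convergence of Fienup methods with a convex semi-algebraic prior follows from one comparison: no step is longer than a fixed multiple of the corresponding chord of the curve of shortest steps. Semi-algebraicity is needed only to ensure that this curve has piecewise monotone coordinates.

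\appendix[Proof of Theorem \ref{th:main}]

\noindent{\bf Proof of (i):}
For $k\ge1$ we have $\bx^k=p(\bz^k)$. Put
\[
t_k=H(\bz^k),\qquad d_k=\|\bx^{k+1}-\bx^k\| .
\]
Apply (\ref{eq:x}) with $\bz=\bz^k$ and $\bw=\bz^{k+1}$. Since $\ip{\bx^k}{\bz^k-\bz^{k+1}}\le0$ by Lemma \ref{lem:z}, we obtain
\begin{equation}
\label{eq:lower}
\tfrac12d_k^2\le t_k-t_{k+1}.
\end{equation}
The pair $(\bx^k,\bz^{k+1})$ belongs to $S$, and has level $t_{k+1}$ and length $d_k$. Thus $\{t_k\}_{k\ge2}$ is a nonincreasing sequence in $T$.

Fix $k\ge2$. With the curve of Lemma \ref{lem:curve}, let
\[
\bu=\bu(t_{k+1}),\qquad\bw=\bw(t_{k+1}),\qquad\bw'=\bw(t_k),
\]
and $\Delta_k=\|\bw-\bw'\|$. Then $\bw\in P_Z(\bu)$ and $\|\bu\|\le R$. Also $\|p(\bw)-\bu\|\le d_k$, because $(\bu,\bw)$ is a shortest pair of level $t_{k+1}$. Lemmas \ref{lem:x} and \ref{lem:z} now give
\begin{align}
t_k-t_{k+1}&=H(\bw')-H(\bw)\nonumber\\
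&\le\ip{p(\bw)}{\bw-\bw'}\nonumber\\
&=\ip{p(\bw)-\bu}{\bw-\bw'}+\ip{\bu}{\bw-\bw'}\nonumber\\
&\le d_k\Delta_k+\tfrac12\kappa R\,\Delta_k^2 .\label{eq:upper}
\end{align}
Together, (\ref{eq:lower}) and (\ref{eq:upper}) say that $(d_k-\Delta_k)^2\le(1+\kappa R)\Delta_k^2$, so
\[
d_k\le\big(1+\sqrt{1+\kappa R}\,\big)\Delta_k .
\]
Summing over $k\ge2$, and using (\ref{eq:L}) and $d_1\le2R$, proves (\ref{eq:length}). In particular $\{\bx^k\}$ is a Cauchy sequence, and it converges.

\medskip
\noindent{\bf Proof of (ii):}
For $k\ge2$ we have $\bx^k=p(\bz^k)$ and $(\bx^{k-1},\bz^k)\in S$. Passing to the limit along a subsequence on which $\bz^k\to\bz^*$ gives $\bx^*=p(\bz^*)$ and $\bz^*\in P_Z(\bx^*)$. Hence $K(\bx^*,\bz^*)=H(\bz^*)$ is finite, and the first inequality in (\ref{eq:crit}) follows from $K(\bx,\bz)\ge H(\bz)$.

For the second, let $\bz\in Z$ and $\bv=p(\bz)-\bx^*$. By (\ref{eq:x}) with $\bw=\bz^*$,
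\begin{align*}
H(\bz)-H(\bz^*)&\ge\tfrac12\|\bv\|^2-\ip{\bv}{\bz-\bz^*}+\ip{\bx^*}{\bz^*-\bz}\\
&\ge-\tfrac12\|\bz-\bz^*\|^2,
\end{align*}
where we completed the square and used $\ip{\bx^*}{\bz^*-\bz}\ge0$ from Lemma \ref{lem:z}. By (\ref{eq:crit}), the quotient in Definition \ref{def:crit} is at least $-\frac12\|\bz-\bz^*\|$ for each of the problems (\ref{eq:K}) and (\ref{eq:H}). This bound tends to $0$, which proves both criticality claims.\hfill$\Box$

\end{document}
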